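\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\C}{{\cal C}}
\newcommand{\R}{{\cal R}}
\newcommand{\W}{{\cal W}}
\newcommand{\dem}{\mathrm{demand}}
\newcommand{\load}{\mathrm{load}}

\title{Lower Bounds on the Surviving Diameter of\\ Fault-Tolerant Fixed Routings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A fixed routing of a graph prescribes one path for each ordered pair of vertices. After some vertices fail, a message must be relayed along a sequence of intact routes, and the \emph{surviving diameter} is the number of routes needed in the worst case. A conjecture of Dolev, Halpern, Simons, and Strong (STOC'84) asserts that every $k$-connected graph has a bidirectional routing of surviving diameter at most $3$, and a unidirectional routing of surviving diameter at most $2$, under any $k-1$ faults. We disprove both statements. Our results are as follows.

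\medskip\noindent
{\em 1. Three Routes Do Not Suffice:}
For every sufficiently large $k$, we construct a $k$-connected graph on which every routing has surviving diameter at least $4$. This holds even for unidirectional routings, and with only $k-\Omega(k^{1/11})$ vertex faults.

\medskip\noindent
{\em 2. Small Counterexamples for Two Routes:}
For every $k\geq 14$, we give a $k$-connected graph on $k+5$ vertices that has no routing of surviving diameter at most $2$.

\medskip\noindent
{\em 3. Parallel Routes:}
If each pair may keep several routes, then surviving diameter $2$ can require $\Omega(\sqrt{k})$ routes per pair.
\end{abstract}

\section{Introduction}

In a network with fixed routing, the path used between two nodes is computed once and stored. Intermediate nodes only forward messages. When a fault destroys the route from $x$ to $y$, the message can still be delivered by relaying it along several intact routes. Each relay has to process the message afresh, so the number of routes used is a natural measure of the damage caused by the faults.

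Dolev, Halpern, Simons, and Strong~\cite{DHSS} formalized this as follows. A \emph{routing} $\rho$ of an undirected graph $G=(V,E)$ assigns a path $\rho(u,v)$ from $u$ to $v$ to each ordered pair of distinct vertices. It is \emph{bidirectional} if $\rho(v,u)$ is always the reverse of $\rho(u,v)$. Unrestricted routings are also called \emph{unidirectional}. For a set $F$ of faulty vertices, the \emph{surviving route graph} $\R(G,\rho,F)$ is the directed graph on $V\setminus F$ with an arc $(u,v)$ whenever $\rho(u,v)$ avoids $F$. A routing is \emph{$(D,f)$-tolerant} if this graph has diameter at most $D$ whenever $|F|\leq f$.

A $k$-connected graph stays connected after $k-1$ faults. The routing, however, is chosen before the faults are known.

\begin{question}
For which $D$ does every $k$-connected graph have a $(D,k-1)$-tolerant routing?
\end{question}

The values $3$ and $2$ are attained on the hypercube by bidirectional and unidirectional routings, respectively, and they were conjectured to be attainable in general.\footnote{The conjecture and the earlier bounds are paraphrased in our notation, partly from memory of the original texts. None of our proofs depends on them.}

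\begin{conjecture}[Dolev et al.~\cite{DHSS}; see also~\cite{PS}]
Every $k$-connected graph has a bidirectional $(3,k-1)$-tolerant routing and a unidirectional $(2,k-1)$-tolerant routing.
\end{conjecture}

Subsequent work supported the conjecture. Peleg and Simons~\cite{PS} obtained constant surviving diameter for several families, including the $n$-vertex graphs of maximum degree below $cn^{1/3}$, for a constant $c>0$. Diameter $3$ is achievable whenever $n\geq 2k^2$~\cite{IM,WC}, and Kawaguchi and Wada~\cite{KW} achieved diameter $2$ when $n$ exceeds a constant multiple of $k^3\log n$. To our knowledge, neither part of the conjecture had been proved or refuted for general graphs.

\subsection{Our Contributions}

\paragraph{Lower Bound of Four}
Our main result refutes both parts of the conjecture. It applies to unidirectional routings, so it also refutes their common weakening, which asks only for a unidirectional routing of surviving diameter $3$.

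\begin{theorem}\label{thm:four}
For every integer $k\geq 10^{35}$, there is a graph $G$ with vertex connectivity $k$ and $k+O(k^{6/11})$ vertices that has the following property. For every routing $\rho$ of $G$, there is a set $F$ of fewer than $k-\frac12k^{1/11}$ vertices such that $\R(G,\rho,F)$ has diameter at least $4$.
\end{theorem}

The graphs are explicit, and we have not tried to optimize the threshold on $k$. Routes may have any length, and adjacent vertices need not use the edge between them. Since only vertices fail in the proof, the bound also holds in the model where both vertices and edges may fail.

\paragraph{Small Counterexamples for Diameter Two}
The graphs of Theorem~\ref{thm:four} are very large, which leaves room for positive results at moderate connectivity.

\begin{question}
Does surviving diameter $2$ already fail on small graphs, and can it be restored by storing a few routes for each pair?
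\end{question}

We show that it fails on a graph with $19$ vertices.

\begin{theorem}\label{thm:three}
For every $k\geq 14$, there is a graph with vertex connectivity $k$ and $k+5$ vertices that has no $(2,k-1)$-tolerant routing.
\end{theorem}

A \emph{$p$-routing} assigns up to $p$ paths to each ordered pair, and an arc survives if at least one of its paths does. By Menger's theorem, $p=k$ gives surviving diameter $1$. In contrast, no constant $p$ guarantees diameter $2$.

\begin{theorem}\label{thm:parallel}
For every $k\geq 10$, there is a graph with vertex connectivity $k$ on which every $(2,k-1)$-tolerant $p$-routing has $p=\Omega(\sqrt{k})$.
\end{theorem}

Table~\ref{tab:summary} compares these results with the earlier bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
\textbf{$k$-connected graphs} & \textbf{Surviving diameter} & \textbf{Reference}\\ \hline
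all & $O(k)$ & \cite{DHSS}\\
all with maximum degree below $cn^{1/3}$ & $O(1)$ & \cite{PS}\\
all with $n\geq 2k^2$ & $\leq 3$ & \cite{IM,WC}\\
all with $n=\Omega(k^3\log n)$ & $\leq 2$ & \cite{KW}\\ \hline
some with $n=k+5$ & $\geq 3$ & Theorem~\ref{thm:three}\\
some with $n=k+O(k^{6/11})$ & $\geq 4$ & Theorem~\ref{thm:four}\\ \hline
\end{tabular}
\caption{Surviving diameter of the best routing under at most $k-1$ faults.}
\label{tab:summary}
\end{table}

\subsection{Other Related Works}

Dolev et al.~\cite{DHSS} also studied routings made of shortest paths. They showed that one vertex fault can raise the surviving diameter of such a routing to $\Omega(n)$. That bound concerns a restricted class of routings, whereas ours holds for all routings of the given graph. Broder, Dolev, Fischer, and Simons~\cite{BDFS} constructed fault-tolerant routings on products of graphs. For small connectivity, Wada, Nagata, and Chen~\cite{WNC} obtained surviving diameter $2$ on triconnected planar graphs with a triangular face. Wada and Chen~\cite{WC} studied how few routes need to be stored to obtain a small surviving diameter.

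\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:counting} proves the counting inequality behind all our bounds. We apply it to diameter two in Section~\ref{sec:two} and to diameter three in Section~\ref{sec:main}. Section~\ref{sec:open} lists open problems, and Appendix~\ref{sec:appendix} contains the numerical estimates.

\section{Preliminaries}\label{sec:prelim}

All networks are finite, simple, and undirected. We describe each network $G$ through its complement $H$, on the same vertex set $V$ of size $n$. \emph{Throughout the proofs, paths and routes lie in $G$, while neighbors, degrees, and cliques refer to $H$ unless stated otherwise.} We write $N_H(v)$ for the set of neighbors of $v$.

Two disjoint sets are \emph{joined} if every vertex of one is adjacent in $H$ to every vertex of the other. A \emph{biclique} is a pair $(X,Y)$ of nonempty joined sets, and its size is $|X|+|Y|$. Edges inside $X$ or $Y$ are allowed. We use the following standard relation between bicliques and connectivity.

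\begin{lemma}\label{lem:conn}
Suppose that $H$ has maximum degree $\beta-1$ and no biclique of size greater than $\beta$. Let $k\geq\max\{1,|V(H)|-\beta\}$, and add isolated vertices to $H$ until it has $n=k+\beta$ vertices. Then its complement $G$ has vertex connectivity exactly $k$.
\end{lemma}

\begin{proof}
Isolated vertices create no bicliques. If $G-F$ is disconnected, then one of its components and the union of the others form a biclique of $H$. Hence $n-|F|\leq\beta$, that is, $|F|\geq k$. Conversely, a vertex of degree $\beta-1$ in $H$ has degree $k$ in $G$.
\end{proof}

The next two definitions describe the fault patterns that we use and the routes that help against them.

\begin{definition}[Corridor]
An \emph{$\ell$-corridor} is a sequence $\W=(W_0,\ldots,W_\ell)$ of pairwise disjoint nonempty vertex sets, called \emph{layers}, such that $|W_0|=|W_\ell|=1$, and $W_i$ is joined to $W_j$ whenever $|i-j|\geq2$. The vertices in $W_0$ and $W_\ell$ are its \emph{poles}. We write $V(\W)$ for the union of the layers, and we identify a corridor with its reverse.
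\end{definition}

\begin{definition}[Serving path]
A path of $G$ \emph{serves} $\W$ if all its vertices lie in $V(\W)$ and its ends lie in layers $W_i,W_j$ with $|i-j|\geq2$.
\end{definition}

An edge of $G$ inside $V(\W)$ stays within a layer or connects consecutive layers. This gives the following.

\begin{observation}\label{obs:shape}
Let $\pi$ serve $\W$, with ends in $W_i$ and $W_j$, where $i<j$. Then the ends of $\pi$ are adjacent in $H$, and $\pi$ meets each of $W_i,\ldots,W_j$. If an end of $\pi$ is a pole, then the next vertex on $\pi$ lies in the layer next to that pole.
\end{observation}

\section{Technical Overview}\label{sec:overview}

\subsection{Demand and Supply of Routes}

Suppose that every vertex outside an $\ell$-corridor fails. To travel between the poles using fewer than $\ell$ routes, a message needs a route that serves the corridor. If the corridor is large, the adversary has faults left over, and each of them can destroy one such route. Every large corridor therefore \emph{demands} many serving routes.

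The \emph{supply} is limited, because the ends of a serving route are adjacent in $H$, and each edge of $H$ provides just one route in each direction. We look for a graph $H$ whose corridors demand more than its edges supply. Two requirements work against us. Large bicliques must be avoided, since they lower the connectivity of $G$. The corridors must also overlap in such a way that a route can rarely serve two of them.

\subsection{Ruling Out Diameter Two}

In a $\Delta$-regular graph of girth at least five, each edge defines a $3$-corridor of demand $\Delta-1$, and a route serves at most two of these corridors. So $\Delta=4$ already gives a counterexample.

\subsection{Ruling Out Diameter Three}

In a $4$-corridor the layers $W_1$ and $W_3$ are joined, and the edges between them add to the supply. The count is therefore much closer. In our construction all degrees are about $N$, so each vertex accounts for about $N/2$ edges. We combine two kinds of corridors.

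\paragraph{Cells use up the supply.}
A cell consists of $r$ vertices of a clique whose neighborhoods agree except for $d$ private neighbors each, where $rd\approx N$. Each pair in a cell defines a corridor of demand about $d$. This is a demand of about $N/2$ per vertex, which falls just short of the supply.

\paragraph{Gadgets create a surplus.}
We attach $14$ new vertices to three cliques of size $N$ so as to create $32$ corridors, each of demand about $N/4$. The new vertices account for about $7N$ edges, but they demand about $8N$. A gadget alone gives no contradiction, since the edges inside the three cliques could easily meet its demand. We therefore partition these cliques into cells, which commits almost all of their routes. With suitable parameters, the surplus of the gadgets exceeds the shortfall of the cells.

\section{A Counting Inequality for Corridors}\label{sec:counting}

Fix a number $f$ of faults and a family $\C$ of $\ell$-corridors. For $\W\in\C$, define
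\[
\dem(\W)=|V(\W)|-(n-f-1).
\]
For an edge $uv$ of $H$, let $\load(uv)$ be the largest number of corridors in $\C$ that a single path of $G$ with ends $u$ and $v$ serves. Neither quantity depends on a routing.

\begin{lemma}\label{lem:count}
If $G$ has an $(\ell-1,f)$-tolerant $p$-routing, then
\[
\sum_{\W\in\C}\dem(\W)\;\leq\;p\sum_{uv\in E(H)}\load(uv).
\]
\end{lemma}

\begin{proof}
Consider $\W=(W_0,\ldots,W_\ell)\in\C$ with $\delta=\dem(\W)\geq1$. Call a route serving $\W$ \emph{forward} if it goes from a lower layer to a higher one, and \emph{backward} otherwise.

Suppose that at most $\delta-1$ routes are forward. By Observation~\ref{obs:shape}, each has a vertex in a layer strictly between the layers of its ends. Such a vertex is not a pole. Let $F$ consist of one such vertex from each forward route, together with all vertices outside $V(\W)$. Then
\[
|F|\leq n-|V(\W)|+\delta-1=f.
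\]
Both poles survive. Every surviving route lies inside $V(\W)$ and ends at most one layer above its start. So at least $\ell$ surviving routes are needed to get from $W_0$ to $W_\ell$, a contradiction.

Thus at least $\delta$ routes are forward, and by symmetry at least $\delta$ are backward. Each $\W\in\C$ is therefore served by at least $2\,\dem(\W)$ routes, which is also true when its demand is not positive. On the other hand, every serving route connects the ends of some edge $uv$ of $H$. There are at most $2p$ routes between $u$ and $v$, and each serves at most $\load(uv)$ corridors. Counting the pairs of a corridor and a route serving it proves the lemma.
\end{proof}

\section{Graphs with No Routing of Surviving Diameter Two}\label{sec:two}

\begin{lemma}\label{lem:girth}
Suppose that there is a $\Delta$-regular graph of girth at least five on $n_0$ vertices, where $\Delta\geq2$. Then for every $k\geq n_0-\Delta-1$, there is a graph with vertex connectivity $k$ and $k+\Delta+1$ vertices on which every $(2,k-1)$-tolerant $p$-routing has $p\geq(\Delta-1)/2$.
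\end{lemma}

\begin{proof}
Let $H$ be the given graph. It has no $4$-cycle, so one side of every biclique is a single vertex. We may therefore apply Lemma~\ref{lem:conn} with $\beta=\Delta+1$ to obtain $G$. Set $f=k-1$.

For each edge $xy$ of $H$, include in $\C$ the sequence
\[
\big(\{x\},\ N_H(y)\setminus\{x\},\ N_H(x)\setminus\{y\},\ \{y\}\big).
\]
Its layers are disjoint because $H$ has no triangle. So it is a $3$-corridor, and its demand is $2\Delta-\beta=\Delta-1$.

A path $\pi$ serving a $3$-corridor has a pole as one of its ends. Fix an end $x$ of $\pi$, and let $a$ be the next vertex on $\pi$. If $\pi$ serves the corridor with poles $x$ and $y$, then Observation~\ref{obs:shape} shows that $y$ is a common neighbor of $x$ and $a$. There is at most one such $y$, because $H$ has no $4$-cycle. Hence every load is at most $2$, and Lemma~\ref{lem:count} gives $(\Delta-1)|E(H)|\leq 2p\,|E(H)|$.
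\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The Robertson graph~\cite{Rob} is $4$-regular, has girth five, and has $19$ vertices. For $k\geq14$, Lemma~\ref{lem:girth} gives a graph on $k+5$ vertices that requires $p\geq3/2$. This excludes $p=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
Let $w\geq2$ be the largest power of two with $2w^2+w\leq k$. The point-line incidence graph of the projective plane over the field of order $w$ is $(w+1)$-regular, has girth six, and has $2(w^2+w+1)$ vertices. Lemma~\ref{lem:girth} gives $p\geq w/2=\Omega(\sqrt{k})$.
\end{proof}

\section{Graphs with No Routing of Surviving Diameter Three}\label{sec:main}

In this section we prove Theorem~\ref{thm:four}. Given $k\geq10^{35}$, let $q$ be the largest even integer with $26q^{11}\leq k$. Then $q\geq1000$ and $k<26(q+2)^{11}<(2q)^{11}$. Set
\[
N=q^6,\qquad g=q^5,\qquad r=q^4,\qquad d=q^2+14q-1,
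\]
\[
s=14g,\qquad m=25g,\qquad \beta=N+s+d.
\]
The value of $d$ is chosen so that
\begin{equation}\label{eq:rd}
rd=N+s-r.
\end{equation}

\subsection{Construction of the Graph}

The graph $H$ has three kinds of vertices. Its only edges are those described below.

\paragraph{Middle vertices.}
Take disjoint cliques $K_i$, $i\in\mathbb Z_m$, each with $N$ vertices. Split $K_i$ into \emph{quarters} $K_i^0,\ldots,K_i^3$ of size $N/4$, with superscripts read modulo $4$. Split each quarter into $q^2/4$ \emph{cells} of size $r$. Number the cells of each $K_i$ from $1$ to $N/r$, and the vertices of each cell from $1$ to $r$.

\paragraph{Top vertices.}
Partition $\mathbb Z_m$ into $m/r$ \emph{batches} of size $r$. For each batch $I$ and each $j\in\{1,\ldots,N/r\}$, take a new clique $T_{I,j}$ on $rd$ vertices, split into $r$ numbered parts of size $d$. If $x$ is the $h$-th vertex of the $j$-th cell of $K_i$, where $i\in I$, join $x$ to the $h$-th part of $T_{I,j}$. We denote this part by $T(x)$.

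Thus each cell is attached to one top clique, and different cells of the same $K_i$ are attached to different top cliques. Each top vertex has $r$ middle neighbors.

\paragraph{Gadget vertices.}
For each $i\in\mathbb Z_m$ and each $t\in\{3g+1,\ldots,4g\}$, we add a \emph{gadget} that \emph{uses} the three cliques
\[
P=K_i,\qquad Q=K_{i+t},\qquad R=K_{i+3t}.
\]
For this gadget, name the halves of $P$ and the quarters of $Q$ and $R$ as follows, where $a,b\in\{0,1,2,3\}$:
\[
P_0=K_i^0\cup K_i^1,\qquad P_1=K_i^2\cup K_i^3,\qquad Q_a=K_{i+t}^{\,a+2t},\qquad R_b=K_{i+3t}^{\,b+2t}.
\]
The gadget is a clique on $14$ new vertices, labeled by the triples
\[
(e,a,b)\in\{0,1\}\times\{0,1,2,3\}^2\quad\text{with}\quad a=e\ \text{ or }\ b=e.
\]
Join the vertex $(e,a,b)$ to $P_e\cup Q_a\cup R_b$, a set of $N$ middle vertices.

\begin{lemma}\label{lem:gadgets}
Two distinct gadgets use at most one common clique. Every middle vertex has exactly $s$ gadget neighbors, and all vertices of a cell have the same gadget neighbors.
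\end{lemma}

\begin{proof}
The indices of the cliques of a gadget differ by $t$, $2t$, and $3t$. These differences lie in the disjoint intervals $(3g,4g]$, $(6g,8g]$, and $(9g,12g]$, all below $m/2$. So any two of the three cliques determine $t$ and their own roles, and hence the gadget.

Within one gadget, a vertex of $P$ has $7$ neighbors. A vertex of $Q_a$ or $R_a$ has $5$ neighbors if $a\in\{0,1\}$, and $2$ otherwise. For each $t$, a given clique plays each of the roles $P,Q,R$ exactly once. Because of the shift by $2t$, and because $g$ is even, a given quarter receives a subscript in $\{0,1\}$ for exactly half of the values of $t$. Each middle vertex therefore has $7g+2\cdot\frac g2(5+2)=14g$ gadget neighbors. These neighbors depend only on its quarter.
\end{proof}

We write $S(C)$ for the set of $s$ gadget neighbors of a cell $C$.

\subsection{Connectivity}

\begin{lemma}\label{lem:biclique}
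The graph $H$ has maximum degree $\beta-1$ and no biclique of size greater than $\beta$.
\end{lemma}

\begin{proof}
A middle vertex has degree $N-1+s+d=\beta-1$. A gadget vertex has degree $N+13$, and by~\eqref{eq:rd} a top vertex has degree $rd-1+r=N+s-1$. This proves the first statement. In particular, a biclique has size at most $\beta$ if one of its vertices is adjacent to all the others.

Call the top and gadget vertices \emph{outer}, and call the top cliques and the gadgets \emph{outer cliques}. Adjacent middle vertices lie in the same $K_i$, and adjacent outer vertices lie in the same outer clique. A middle vertex has at most $\max\{d,14\}=d$ neighbors in any one outer clique. Now let $(X,Y)$ be a biclique.

\smallskip\noindent
\emph{Case 1: there are middle vertices $x\in X$ and $y\in Y$.}
All middle vertices of $X\cup Y$ then lie in a single $K_i$. If $X$ has no outer vertex, then $x$ is adjacent to all other vertices of the biclique, and we are done. The same applies to $Y$ and $y$. If both sides have outer vertices, then all outer vertices of $X\cup Y$ lie in one outer clique. Each is adjacent to $x$ or to $y$, so there are at most $2d$ of them. Hence $|X|+|Y|\leq N+2d\leq\beta$.

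\smallskip\noindent
\emph{Case 2: one side, say $X$, has only outer vertices.}
If $Y$ has an outer vertex, then $X$ lies in one outer clique, and any vertex of $X$ is adjacent to all other vertices of the biclique. Otherwise $Y$ has only middle vertices. An outer vertex has at most $N$ middle neighbors, and a middle vertex has $s+d$ outer neighbors. So $|Y|\leq N$ and $|X|\leq s+d$.
\end{proof}

The number of vertices constructed so far is
\[
mN+14mg+\frac mr\cdot\frac Nr\cdot rd\;=\;25q^{11}+350q^{10}+25q^7d\;\leq\;26q^{11}\;\leq\;k.
\]
Add isolated vertices until there are $n=k+\beta=k+O(k^{6/11})$ vertices, and let $G$ be the complement. By Lemmas~\ref{lem:conn} and~\ref{lem:biclique}, $G$ has vertex connectivity $k$. We allow
\[
f=k-1-q<k-\tfrac12k^{1/11}
\]
faults, so that $\dem(\W)=|V(\W)|-\beta-q$.

\subsection{The Corridors}

Our family $\C$ consists of two kinds of $4$-corridors.

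\paragraph{Cell corridors.}
For each cell $C\subseteq K_i$ and each unordered pair of distinct vertices $x,y\in C$, take
\[
\Big(\{x\},\ \ T(y),\ \ (K_i\setminus\{x,y\})\cup S(C),\ \ T(x),\ \ \{y\}\Big).
\]
Here $x$ is joined to the last three layers, $y$ is joined to the first three, and $T(x)$ and $T(y)$ are different parts of one clique. So this is a corridor. It has $N+s+2d$ vertices and demand $d-q$. There are $mN(r-1)/2$ cell corridors.

\paragraph{Gadget corridors.}
For each gadget, take the $32$ sequences in Table~\ref{tab:corridors}. In every row, the first pole is joined to $W_2\cup W_3\cup W_4$, the second pole is joined to $W_0\cup W_1\cup W_2$, and $W_1,W_3$ are disjoint subsets of one clique. So these are corridors. Each has $5N/4+2$ vertices and demand $N/4+2-s-d-q$. There are $32mg$ gadget corridors.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|ccccc|l|c|}
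\hline
\textbf{Type} & $W_0$ & $W_1$ & $W_2$ & $W_3$ & $W_4$ & \textbf{Range} & \textbf{Count}\\ \hline
(a) & $(e,a,e)$ & $Q_{a'}$ & $P_e\cup R_e$ & $Q_a$ & $(e,a',e)$ & $e\in\{0,1\}$, $a<a'$ & $12$\\
(b) & $(e,e,b)$ & $R_{b'}$ & $P_e\cup Q_e$ & $R_b$ & $(e,e,b')$ & $e\in\{0,1\}$, $b<b'$ & $12$\\
(c) & $(0,a,0)$ & $P_1$ & $Q_a$ & $P_0$ & $(1,a,1)$ & all $a$ & $4$\\
(d) & $(0,0,b)$ & $P_1$ & $R_b$ & $P_0$ & $(1,1,b)$ & all $b$ & $4$\\ \hline
\end{tabular}
\caption{The corridors of one gadget. The indices $a,a',b,b'$ range over $\{0,1,2,3\}$.}
\label{tab:corridors}
\end{table}

\subsection{Bounding the Loads}

By Observation~\ref{obs:shape}, a path serving a $4$-corridor meets both $W_2$ and $W_1\cup W_3$. If one of its ends is a pole, we say that it serves the corridor \emph{from} that end. Otherwise its ends lie in $W_1$ and $W_3$, and we say that it serves the corridor \emph{across}.

\begin{lemma}\label{lem:sharing}
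The following hold for every path $\pi$ of $G$.
\begin{enumerate}
\item[(i)] $\pi$ does not serve both a cell corridor and a gadget corridor. Nor does it serve corridors of two different cells of the same $K_i$.
\item[(ii)] $\pi$ serves at most one corridor from each of its ends.
\item[(iii)] $\pi$ serves at most one gadget corridor across.
\item[(iv)] $\pi$ serves at most three cell corridors across.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\pi$ serves a corridor of a cell $C$, then it meets $W_1\cup W_3$, and so it contains a vertex of the top clique attached to $C$. This vertex lies in no gadget corridor, and in no corridor of another cell of the same $K_i$.

\smallskip
(ii) Let $x$ be an end of $\pi$, and let $z$ be the next vertex on $\pi$. In any corridor served from $x$, the vertex $z$ lies in the layer next to $x$. Only middle and gadget vertices are poles. If $x$ is a middle vertex, this layer is $T(y)$, where $y$ is the other pole. These sets are disjoint for different vertices $y$ of the cell of $x$, so $z$ determines the corridor.

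Suppose that $x$ is a gadget vertex. It is a pole only in its own gadget. If $z\in Q$, the corridor has type (a), and the quarter containing $z$ determines the other pole. If $z\in R$, the same holds with type (b). If $z\in P$, the corridor has type (c) or (d), and $x$ is a pole of at most one corridor of each of these types. The path cannot serve both, because serving type (c) requires a vertex of $Q$, and corridors of type (d) contain none.

\smallskip
(iii) Suppose that $\pi$ serves gadget corridors $\W$ and $\W'$ across. The ends of $\pi$ lie in one middle clique $K$, which contains $W_1\cup W_3$ and $W'_1\cup W'_3$. Choose a vertex $w\in W_2$ on $\pi$. It lies in a middle clique $K'\neq K$. As $w\in V(\W')$ and $w$ is a middle vertex outside $K$, we also have $w\in W'_2$. The gadgets of both corridors thus use $K$ and $K'$, and they coincide by Lemma~\ref{lem:gadgets}.

If $K=P$, both corridors have type (c) or (d). The eight corridors of these types have pairwise disjoint layers $W_2$, so $\W=\W'$. If $K=Q$, both have type (a). Then $w$ determines $e$, since $P_0\cup R_0$ and $P_1\cup R_1$ are disjoint, and the ends of $\pi$ determine $\{a,a'\}$. Again $\W=\W'$. The case $K=R$ is symmetric.

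\smallskip
(iv) If $\pi$ serves a cell corridor across, its ends lie in two parts of some $T_{I,j}$. For each $i\in I$, these parts determine one pair of poles in the $j$-th cell of $K_i$, and no other cell corridor can be served across by $\pi$. Since $\pi$ meets a layer $W_2$, it contains a middle or gadget vertex $w$. The corridor corresponding to $i$ can contain $w$ only if $w\in K_i$ or the gadget of $w$ uses $K_i$. This holds for at most three values of $i$.
\end{proof}

\begin{lemma}\label{lem:loads}
The edges of $H$ satisfy the following bounds.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Ends of the edge} & \textbf{Load at most} & \textbf{Number of edges}\\ \hline
middle vertices in different cells & $1$ & $mN(N-r)/2$\\
middle vertices in the same cell & $2$ & $mN(r-1)/2$\\
a middle and a gadget vertex & $1$ & $mNs$\\
a middle and a top vertex & $1$ & $mNd$\\
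two top vertices & $3$ & at most $mNd^2/2$\\
two gadget vertices & $2$ & $91mg$\\ \hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
The edge counts follow from the construction and Lemma~\ref{lem:gadgets}. For the fifth row, there are $mN/r^2$ top cliques, each with at most $(rd)^2/2$ edges.

In a cell corridor, the poles are middle vertices and $W_1\cup W_3$ consists of top vertices. In a gadget corridor, the poles are gadget vertices and $W_1\cup W_3$ consists of middle vertices. We apply Lemma~\ref{lem:sharing} to a path $\pi$ with the given ends.

Suppose that both ends are middle vertices, necessarily of the same $K_i$. By (i), either $\pi$ serves only gadget corridors, all across, or it serves only cell corridors, all from its ends. In the first case it serves at most one, by (iii). In the second it serves at most two, by (ii), and at most one if its ends lie in different cells, by (i).

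Suppose that the ends are a middle vertex and a gadget vertex. Then $\pi$ can serve only a cell corridor from the former end or a gadget corridor from the latter. By (i) and (ii), it serves at most one in total.

If the ends are a middle vertex and a top vertex, then $\pi$ serves corridors only from its middle end, and (ii) applies. If both ends are top vertices, then $\pi$ serves only cell corridors across, and (iv) applies. If both are gadget vertices, then $\pi$ serves corridors only from its ends, and (ii) applies.
\end{proof}

\subsection{Comparing Demand and Supply}

Adding up the demands and the loads gives the following estimates. The arithmetic is in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:totals}
We have
\[
\frac1{mN}\sum_{\W\in\C}\dem(\W)\geq\frac N2+\frac{29}{2}g-449r
\quad\text{and}\quad
\frac1{mN}\sum_{uv\in E(H)}\load(uv)\leq\frac N2+14g+3r.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
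By Lemma~\ref{lem:totals}, the total demand exceeds the total load by at least
\[
mN\Big(\frac g2-452r\Big)=mNr\Big(\frac q2-452\Big)>0,
\]
since $q\geq1000$. Lemma~\ref{lem:count}, with $\ell=4$ and $p=1$, shows that $G$ has no $(3,f)$-tolerant routing. We have already verified that $G$ has vertex connectivity $k$ and $k+O(k^{6/11})$ vertices, and that $f<k-\frac12k^{1/11}$.
\end{proof}

\section{Open Problems}\label{sec:open}

We do not prove an upper bound matching Theorem~\ref{thm:four}. Does every $k$-connected graph have a $(4,k-1)$-tolerant routing?

Our counterexamples are very dense. Surviving diameter $3$ can fail when $n=k+O(k^{6/11})$, and it is always achievable when $n\geq2k^2$~\cite{IM,WC}. It would be interesting to locate the transition, and in particular to decide whether $n\geq Ck$ suffices for an absolute constant $C$.

Finally, we do not know the smallest connectivity at which either part of the conjecture fails. For diameter $2$ it is at most $14$. For diameter $3$ we expect it to be far below the bound in Theorem~\ref{thm:four}.

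\begin{thebibliography}{9}

\bibitem{BDFS}
A.~Broder, D.~Dolev, M.~Fischer, and B.~Simons.
Efficient fault-tolerant routings in networks.
\emph{Information and Computation}, 75(1):52--64, 1987.

\bibitem{DHSS}
D.~Dolev, J.~Y. Halpern, B.~Simons, and H.~R. Strong.
A new look at fault-tolerant network routing.
\emph{Information and Computation}, 72(3):180--196, 1987. Preliminary version in STOC 1984.

\bibitem{IM}
M.~Imase and Y.~Manabe.
Fault-tolerant routings in a $\kappa$-connected network.
\emph{Information Processing Letters}, 28, 1988.

\bibitem{KW}
K.~Kawaguchi and K.~Wada.
New results in graph routing.
\emph{Information and Computation}, 106, 1993.

\bibitem{PS}
D.~Peleg and B.~Simons.
On fault tolerant routings in general networks.
\emph{Information and Computation}, 74, 1987. Preliminary version in PODC 1986.

\bibitem{Rob}
N.~Robertson.
The smallest graph of girth 5 and valency 4.
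\emph{Bulletin of the American Mathematical Society}, 70:824--825, 1964.

\bibitem{WC}
K.~Wada and W.~Chen.
Optimal fault-tolerant routings for $k$-connected graphs with smaller routing tables.
In \emph{WG 2000}, Lecture Notes in Computer Science 1928, 2000.

\bibitem{WNC}
K.~Wada, Y.~Nagata, and W.~Chen.
An optimal fault-tolerant routing for triconnected planar graphs.
In \emph{WG 1999}, Lecture Notes in Computer Science, 1999.

\end{thebibliography}

\appendix

\section{Omitted Proofs}\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:totals}}

Recall that $g=rq$, $N=gq$, $s=14g$, and $q\geq1000$. In particular, $d\leq1.014\,q^2$.

\paragraph{Total demand.}
By~\eqref{eq:rd}, the total demand of the cell corridors, divided by $mN$, is
\[
\frac{(r-1)(d-q)}2\;\geq\;\frac{rd-rq-d}{2}\;=\;\frac N2+\frac{13}{2}g-\frac r2-\frac d2.
\]
The total demand of the gadget corridors, divided by $mN$, is
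\[
\frac{32}{q}\Big(\frac N4+2-s-d-q\Big)\;\geq\;8g-448r-\frac{32(d+q)}q.
\]
We have $d/2+32(d+q)/q\leq q^2+64q\leq r/2$. So the two contributions add up to at least $N/2+\frac{29}2g-449r$.

\paragraph{Total load.}
By Lemma~\ref{lem:loads}, the total load divided by $mN$ is at most
\[
\frac{N-r}2+(r-1)+s+d+\frac{3d^2}2+\frac{182}q\;\leq\;\frac N2+14g+\frac r2+d+\frac{3d^2}{2}.
\]
Since $d\leq r/2$ and $3d^2/2\leq2r$, this is at most $N/2+14g+3r$. \qed

\end{document}
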